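\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\Mb}{\overline{M}}
\begin{document}

\title{Decay of the Loschmidt Echo after an arbitrarily long chaotic preparation:\\
Rigorous bounds on the effect of sub-Planck scale structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A wavepacket that evolves chaotically during a preparation time $T$ acquires interference fringes on scales below $\hbar$, and its Loschmidt Echo decays faster. Semiclassical and numerical studies disagree on whether the fringes are the cause. We answer this question rigorously, for all $T$, when the state is prepared by a nonlinear Hamiltonian with white-noise couplings. For a spin with $N$ states and an arbitrary perturbation, interference during the preparation changes the mean echo by at most a constant times $1/N$, which is the optimal order. For a perturbation by a random field, with any number of degrees of freedom, interference can only slow down the decay. In that case we obtain the decay law at all times. It differs from the known bi-exponential formula in both the golden rule and the Lyapunov regime.
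\end{abstract}
\maketitle

A wavepacket in a chaotic system is stretched and folded until its branches interfere. Its Wigner function then oscillates on phase-space scales far below $\hbar$. Zurek proposed that these sub-Planck scale structures make a state unusually fragile \cite{Zurek}, and the proposal was debated from the start \cite{Jordan}. It can be tested with the {\it Loschmidt Echo} \cite{Peres,JP,reviews}
\begin{equation}\label{echo}
M(t)=|\langle\psi|E|\psi\rangle|^2,\qquad E=\exp(iHt)\exp(-iH_0t),
\end{equation}
which compares the evolutions of $\psi$ under two Hamiltonians $H_0$ and $H$. (Here $\hbar=1$, and exponentials are time ordered where necessary.) Karkuszewski, Jarzynski, and Zurek \cite{KJZ} prepared $\psi$ by letting a narrow wavepacket evolve for a time $T$, and saw the echo $M_T(t)$ decay faster as $T$ increased.

Jacquod, Adagideli, and Beenakker \cite{JAB} argued that this acceleration is classical. Their semiclassical calculation gives
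\begin{equation}\label{biexp}
M_T(t)=A(t)\,e^{-\Gamma t}+B(t)\,e^{-\lambda(t+T)},
\end{equation}
with algebraic prefactors, until $M_T$ reaches the inverse $1/N$ of the number of states. Here $\Gamma$ is the golden rule rate and $\lambda$ the Lyapunov exponent. The calculation has no error estimate, and its Lyapunov term reaches $1/N$ when $T$ equals the Ehrenfest time $t_E=\lambda^{-1}\ln N$. Wisniacki \cite{Wisniacki} then found numerically that the acceleration continues after interference has set in, and ascribed this part of it to the fringes. The dephasing representation \cite{Vanicek} describes many echo simulations well, but it is also a semiclassical approximation. Rigorous work on the echo concerns negatively curved surfaces \cite{Riviere} and random matrices \cite{Erdos}, and does not address the preparation time. General theorems on quantum-classical correspondence either stop at a time of order $t_E$ \cite{BR} or need decoherence to remove the fringes \cite{HRR}.

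In this paper we bound the effect of interference for all $T$ and $t$, in a family of nonlinear chaotic systems. The classical explanation of Ref.~\cite{JAB} turns out to be valid down to the saturation level, while Eq.~(\ref{biexp}) has to be modified. Our results concern the mean echo, and the Hamiltonian $H_p$ that prepares the state is random in time. We prove nothing for a deterministic preparation.

The system consists of $n$ bosons in $d+1$ modes. It has $d$ degrees of freedom, an effective Planck constant $1/n$, and $N=\binom{n+d}{d}$ states. A point of phase space is a unit vector $z\in\mathbb C^{d+1}$ up to a phase, and $u=1-|z^\dagger z'|^2$ measures the squared distance between two points. The initial wavepacket $|z\rangle$ has all bosons in the mode $z$. With $U_j=j(j+d+1)$ we define
\begin{equation}\label{model}
H_p(\tau)=U_n^{-1/2}\,\no{h(\tau)},\qquad H_1(\tau)=U_n^{-1/2}\,\no{v(\tau)}.
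\end{equation}
The real polynomial $h$ has degree two in $z$ and in $\bar z$, and $v$ has degree one in each. The colons replace $z,\bar z$ by normally ordered annihilation and creation operators. The polynomials are independent centered Gaussian white noises, in the Stratonovich sense, with
\begin{equation}\label{noise}
\overline{h(z,\tau)h(z',\tau')}=\tfrac14(1-u)^2\delta(\tau-\tau'),\qquad
\overline{v(z,\tau)v(z',\tau')}=\Gamma\Bigl(1-\frac{d+1}{d}\,u\Bigr)\delta(\tau-\tau').
\end{equation}
The factor $\frac14$ fixes the unit of time so that $\lambda=d/2$. For $d=1$ we have a spin $S=n/2$ with a Hamiltonian quadratic in the spin components, a randomly driven counterpart of the kicked top of Ref.~\cite{JAB} \cite{note1}. The overbar averages over the noise and over the uniformly distributed center of the wavepacket. In each realization $\psi$ is a pure state, and we average after squaring in Eq.~(\ref{echo}). The fringes are therefore not washed out.

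To switch interference off, we transport the initial Wigner function along the classical trajectories $i\dot z=\partial h/\partial\bar z$. The resulting function $W_T^{\rm cl}$ has filaments but no fringes between them. We compare the mean echo $\Mb_T(t)$ with
\begin{equation}\label{classical}
\Mb^{\rm L}_T(t)=\overline{\Bigl|\int dz\,W_T^{\rm cl}(z)E(z)\Bigr|^2},\qquad
\Mb^{\rm cl}_T(t)=\overline{\Bigl|\int dz\,W_T^{\rm cl}(z)\exp\Bigl[i\int_T^{T+t}v(z_\tau,\tau)\,d\tau\Bigr]\Bigr|^2}.
\end{equation}
The first expression uses the Liouville equation for the preparation only, and keeps the exact Weyl symbol $E(z)$ of the echo operator. The second, in which $z_T=z$, is the dephasing representation for the perturbation $H_1$. We will prove the following.

(i) Let $H_0=H_p$ and $H=H_p+H_1$. For all $d,n,\Gamma,T,t$ and every $0<\eta<1$,
\begin{equation}\label{res1}
\Mb^{\rm cl}_T(t)\;\le\;\Mb_T(t)\;\le\;\Mb^{\rm cl}_{(1-\eta)T}\bigl((1-\eta)t\bigr)+\frac{4\eta^{1-d}}{N}.
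\end{equation}
For $d=1$ one may let $\eta\to0$, so that $0\le\Mb_T-\Mb_T^{\rm cl}\le4/N$.

(ii) Let $d=1$, and let $H_0$ and $H$ be any Hamiltonians independent of the initial wavepacket and of the noise before time $T$. They may be deterministic and static, and their difference need not be small. There is a numerical constant $C$ such that, for all $n,T,t$,
\begin{equation}\label{res2}
\bigl|\Mb_T(t)-\Mb^{\rm L}_T(t)\bigr|\le C/N.
\end{equation}

(iii) In the setting of (i), fix $d$ and $\Gamma>0$. Put $g=(d+1)\Gamma/2\lambda$ and $\gamma(a)=2\lambda a(1-a/d)$, and let $\alpha$ be the largest $a\le d/2$ with $a(d+1-a)\le g$. Then, as $n\to\infty$ and uniformly in $T,t\ge0$,
\begin{equation}\label{res3}
\ln\Mb_T(t)=\ln\Bigl[e^{-\gamma(\alpha)t}+\min_{0\le a\le\alpha}n^ae^{-\gamma(a)(t+T)}+\frac1N\Bigr]+O\bigl(\sqrt{\ln n}\bigr).
\end{equation}
The left-hand side ranges from $0$ to $-\ln N\simeq-d\ln n$, so the error is of lower order.

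We begin by recalling the multipole expansion \cite{multipole}. Under $SU(d+1)$, functions on phase space split into inequivalent irreducible sectors $\ell=0,1,\dots$, formed by the harmonic polynomials of degree $\ell$ in $z$ and in $\bar z$. For the normalized measure $dz$, the distance $u$ has density $d\,u^{d-1}$. The projector $\Pi_\ell$ has rank $m_\ell$ and kernel $m_\ell P_\ell(u)$, where
\begin{equation}
m_\ell=V_\ell-V_{\ell-1},\qquad V_\ell=\binom{\ell+d}{d}^2,\qquad P_\ell(u)={}_2F_1(-\ell,\ell+d;d;u).
\end{equation}
Note that $V_{-1}=0$, $V_0=1$, and $V_n=N^2$. The overlap of two wavepackets expands as
\begin{equation}\label{berezin}
N|\langle z|z'\rangle|^2=N(1-u)^n=\sum_\ell m_\ell b_\ell P_\ell(u),\qquad b_\ell=\prod_{i=0}^{\ell-1}\frac{n-i}{n+d+1+i}.
\end{equation}
Operators, with the norm $\|X\|^2={\rm Tr}\,X^\dagger X/N$, split into the sectors $\ell\le n$. Equation~(\ref{berezin}) says that the map $X\mapsto\langle z|X|z\rangle$ multiplies squared norms by $b_\ell$ in sector $\ell$. For $f$ in that sector $\langle z|\no{f}|z\rangle=f(z)\,n!/(n-\ell)!$, and hence
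\begin{equation}\label{kappa}
\|\no{f}\|^2=\kappa_\ell\|f\|^2,\qquad \kappa_\ell=\prod_{i=0}^{\ell-1}(U_n-U_i).
\end{equation}
The operator with Weyl symbol $f$ is $\hat f=\kappa_\ell^{-1/2}\no{f}$, and the Wigner function of $\psi$ is the symbol of $N|\psi\rangle\langle\psi|$.

We also need the classical motion of a pair of points. As in other isotropic random flows \cite{flows}, their distance $u_\tau$ is a diffusion. Its generator is \cite{note2}
\begin{equation}\label{L}
L=u^{1-d}\partial_u\,u^{d+1}(1-u)\,\partial_u,\qquad Lu^s=s(s+d)u^s-s(s+d+1)u^{s+1}.
\end{equation}
Since $L\ln u=d-(d+1)u$, a small distance $\sqrt u$ grows at the rate $\lambda=d/2$, as announced. Writing the square in Eq.~(\ref{classical}) as an integral over pairs and averaging over $v$, we get
\begin{equation}\label{pair}
\Mb^{\rm cl}_T(t)=\overline{\Phi(u_T,t)},\qquad \Phi(u,t)=\Bigl\langle\exp\Bigl(-g\int_0^tu_\tau\,d\tau\Bigr)\Bigr\rangle_{u_0=u}.
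\end{equation}
By Eq.~(\ref{berezin}), the distance at the start of the preparation has density $Nd\,u^{d-1}(1-u)^n$.

We now map the quantum and the classical problem onto one random walk. The first step is a master equation for operator weights, of the kind familiar from Brownian spin models \cite{brownian}. Let $X(\tau)$ be the operator whose expectation value in the state at time $\tau$ is the echo amplitude, or its classical counterpart. It obeys
\begin{equation}\label{Xeq}
-\partial_\tau X=i[H_p,X]+iH_1X\quad\text{or}\quad-\partial_\tau X=i\{h,X\}+ivX,
\end{equation}
with $\{h,f\}=\partial_zh\cdot\partial_{\bar z}f-\partial_zf\cdot\partial_{\bar z}h$. In case (i) we have $X(T+t)=1$, and in case (ii) we have $X(T)=E$. For $\tau<T$ the last term is absent, and we set $g=0$ there. In terms of the weights $w_\ell(\tau)=\overline{\|\Pi_\ell X(\tau)\|^2}$, each of the mean echoes equals $\sum_\ell b_\ell w_\ell(0)$.

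Both right-hand sides in Eq.~(\ref{Xeq}) have the form $\sum_k\zeta_k(\tau)K_kX$, with independent unit white noises $\zeta_k$ and anti-Hermitian maps $K_k$. The map $\sum_kK_k^\dagger\Pi_{\ell'}K_k$ commutes with $SU(d+1)$. By Schur's lemma it acts on sector $\ell$ as a number $r_{\ell\to\ell'}$, and It\^o's formula gives
\begin{equation}\label{master}
-\dot w_\ell=\sum_{\ell'}(r_{\ell'\to\ell}w_{\ell'}-r_{\ell\to\ell'}w_\ell),\qquad m_\ell r_{\ell\to\ell'}=m_{\ell'}r_{\ell'\to\ell}.
\end{equation}
Each $K_k$ raises the degree by at most one. The second relation then leaves only the transitions $\ell\to\ell\pm1$.

In the classical case, the correlation function of $X$ at distance $u$ is $\sum_\ell w_\ell P_\ell(u)$, and it evolves with $L-gu$. Thus $(L-gu)P_\ell=\sum_{\ell'}r_{\ell\to\ell'}(P_{\ell'}-P_\ell)$. The leading coefficients of $P_{\ell+1}$ and $P_\ell$ have the ratio $-(2\ell+d)(2\ell+d+1)/(\ell+d)^2$. Comparing the terms in $u^{\ell+1}$ with the help of Eq.~(\ref{L}), we find
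\begin{equation}
m_\ell\,r^{\rm cl}_{\ell\to\ell+1}=c_\ell(U_\ell+g),\qquad c_\ell=\frac{d\,V_\ell}{2\ell+d+1}.
\end{equation}
In the quantum case, Wick's theorem gives $[\no{h},\no{f}]=\no{\{h,f\}}$ and $\no{v}\,\no{f}=\no{vf}$ for $f$ in sector $\ell$, up to terms of degree $\ell$. A factor $z^\dagger z$ inside the colons is a number, because $n$ is fixed. Only the harmonic parts of $\{h,f\}$ and $vf$ therefore reach sector $\ell+1$. By Eqs.~(\ref{model}) and (\ref{kappa}), the quantum rate is the classical rate times $\kappa_{\ell+1}/U_n\kappa_\ell=1-U_\ell/U_n$. In both cases $m_jr_{j\to j+1}=c_j\nu_j$, with
\begin{equation}\label{speed}
\nu_j=U_j+g\quad\text{(classical)},\qquad \nu_j=(1-\epsilon_j)(U_j+g)\quad\text{(quantum)},\qquad \epsilon_j=\min(1,U_j/U_n).
\end{equation}

The second step is to pass to the dual chain in the sense of Siegmund \cite{Siegmund}. Let $Y_\tau$ be the walk on $j=-1,0,1,\dots$ that is absorbed at $-1$, starts with $\Pr(Y_0\ge\ell)=b_\ell$, and has the generator $\nu_j{\cal A}$, where
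\begin{equation}\label{A}
{\cal A}F(j)=c_j\Bigl[\frac{F(j+1)-F(j)}{m_{j+1}}-\frac{F(j)-F(j-1)}{m_j}\Bigr].
\end{equation}
Since ${\cal A}V=0$, the values of $V$ at the successive sites form a nonnegative martingale, and the walk makes finitely many jumps. For the quantum walk, which stops at $n$, the mean of $V$ keeps its initial value $\sum_\ell m_\ell b_\ell=N$. Counting the jumps between $\ell-1$ and $\ell$ shows that $q_\ell=\Pr(Y_\tau\ge\ell)$ obeys $\dot q_\ell=\sum_{\ell'}r_{\ell\to\ell'}(q_{\ell'}-q_\ell)$. By Eq.~(\ref{master}), $\sum_\ell q_\ell w_\ell$ does not depend on $\tau$ \cite{note3}. We arrive at the exact expressions
\begin{equation}\label{walk}
\Mb_T(t)=\Pr(Y_{T+t}\ge0)\quad\text{in case (i)},\qquad
\Mb_T(t)=\sum_\ell w_\ell(T)\Pr(Y_T\ge\ell)\quad\text{in case (ii)}.
\end{equation}
The classical walk gives $\Mb^{\rm cl}_T$ and $\Mb^{\rm L}_T$ in the same way. The probabilities to jump up or down do not depend on the speed $\nu_j$. {\it The quantum walk follows the same paths as the classical walk, only more slowly.}

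The limit $T\to\infty$ provides a check. The quantum walk ends the preparation at $0$ or at $n$, and conservation of the mean of $V$ gives the probability $1/(N+1)$ for $n$. This reproduces the echo $(Nw_0+1)/(N+1)$ of a random state, where $w_0=\overline{|{\rm Tr}\,E/N|^2}$. The classical walk ends at $0$ and gives $w_0$. The order $1/N$ in Eq.~(\ref{res2}) is therefore optimal. The bound is not due to a lack of fringes. The Wigner function has mean weight $m_\ell q_\ell$ in sector $\ell$, so in this limit all but a fraction $O(1/N)$ of its weight lies at the sub-Planck scales $\ell>\sqrt n$.

Two coupling arguments will be used repeatedly \cite{Hobson}. First, two copies of a walk can be merged when they meet. The expectation of a nondecreasing functional of the path is therefore nondecreasing in the starting site. Second, walks with speeds $\nu_j(\tau)\le\nu'_j(\tau)$ can be given the same sequence of sites and the same exponential thresholds for the integrated jump rate. By induction, the faster walk makes each jump no later than the slower one, so it is no more likely to survive. This proves the lower bound in Eq.~(\ref{res1}). It also shows that in case (i) $\Mb_T(t)$ is nonincreasing in $T$ and in $t$, and that
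\begin{equation}\label{mono}
\Mb_T(t)\ge\Mb^{\rm cl}_0(T+t),\qquad \Mb_T(t)\ge1/N.
\end{equation}
The last inequality holds because $V\le N^2$ has mean $N$.

For the upper bounds, let $p_\tau(j)$ be a nonnegative measure on $j\le n$ that evolves under the quantum walk up to a final time $\tau_f$. Let $G$ be nondecreasing with values in $[0,1]$. Let $F_\tau(j)$ be the expectation of $G(Y_{\tau_f})$, given $Y_\tau=j$, for the walk with speed $(1-\eta)(U_j+g)$. It is nondecreasing in $j$ and obeys $\partial_\tau F=-(1-\eta)(U_j+g){\cal A}F$. Differentiating $\sum_jp_\tau F_\tau$ gives
\begin{equation}\label{duhamel}
\sum_jp_{\tau_f}G-\sum_jp_0F_0=\int_0^{\tau_f}d\tau\sum_{j=0}^n\frac{\epsilon_j-\eta}{1-\eta}\,p_\tau(j)\,\partial_\tau F_\tau(j).
\end{equation}
Put $\theta_j=(V_j-1)/(N^2-1)$ and $J_j=c_j\nu_jp(j)$. We claim that if $J_j/\theta_j$ is nonincreasing on $1\le j\le n$ at $\tau=0$ and $g=0$, then
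\begin{equation}\label{key}
\int_0^{\tau_f}d\tau\sum_{j=1}^n\theta_j\,p_\tau(j)\,\partial_\tau F_\tau(j)\le\frac{1}{N^2-1}\sum_jV_j\,p_0(j).
\end{equation}
This inequality is the reason why errors do not accumulate with time.

To prove it, we note that ${\cal A}\theta=0$ implies, for $1\le k\le n$,
\begin{equation}
R_k\equiv\frac{d}{d\tau}\sum_{j=k}^n\theta_jp_\tau(j)=\frac{\theta_kJ_{k-1}-\theta_{k-1}J_k}{m_k}.
\end{equation}
We always have $R_1\ge0$, because $\theta_0=0$. The hypothesis says that initially $R_k\ge0$ for $k\ge2$ as well. With $R_{n+1}=0$ we have $\theta_k\dot p(k)=R_k-R_{k+1}$. As long as $g$ is constant, it follows that for $k\ge2$
\begin{equation}
m_k\dot R_k=\frac{\theta_k}{\theta_{k-1}}c_{k-1}\nu_{k-1}(R_{k-1}-R_k)+\frac{\theta_{k-1}}{\theta_k}c_k\nu_k(R_{k+1}-R_k).
\end{equation}
The off-diagonal coefficients are nonnegative, so the $R_k$ stay nonnegative. At $\tau=T$ each $J_j$ is multiplied by the decreasing factor $1+g/U_j$, which preserves the hypothesis. Since $F_\tau$ is nonnegative and nondecreasing, $\sum_{j\ge1}\theta_j\dot p_\tau(j)F_\tau(j)$ is a nonnegative combination of the $R_k$. Integration by parts now bounds the left-hand side of Eq.~(\ref{key}) by $\sum_{j\ge1}\theta_jp_{\tau_f}(j)$. The claim follows because $\sum_jV_jp_\tau(j)$ is conserved.

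We apply this first to case (i), where $\tau_f=T+t$ and $G$ is the indicator of $j\ge0$. Letting the walk run for some extra time cannot increase its survival probability. Hence ${\cal A}F_\tau\le0$, that is, $\partial_\tau F_\tau\ge0$. Next,
\begin{equation}\label{product}
V_j=\prod_{i=1}^d\Bigl[1+\frac{U_j}{i(d+1-i)}\Bigr]
\end{equation}
shows that $(V_j-1)/U_j^d$ is nonincreasing, so $\epsilon_j^d\le\theta_j$. If $\epsilon_j\ge\eta$ we have $(\epsilon_j-\eta)/(1-\eta)\le\epsilon_j\le\eta^{1-d}\theta_j$, and the other terms in Eq.~(\ref{duhamel}) are not positive. The right-hand side of Eq.~(\ref{duhamel}) is thus at most $\eta^{1-d}$ times the left-hand side of Eq.~(\ref{key}), which can only grow if we enlarge $p_0$.

The wavepacket has $p_0(j)=b_j-b_{j+1}=b_j(2j+d+1)/(n+d+1+j)$. We multiply this by $1+n/U_j$ for $j\ge1$. Then
\begin{equation}
\frac{J_j}{\theta_j}\propto\frac{V_j}{V_j-1}\times(U_j+n)(n-j)\,b_j .
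\end{equation}
The first factor decreases. The second vanishes at $j=n$, and for $j<n-1$ its successive values have the ratio $[1+\delta/(U_j+n)]/[1+\delta/(n-j-1)]\le1$, with $\delta=2j+d+2$. So Eq.~(\ref{key}) applies to the enlarged measure. Equation~(\ref{product}) gives $V_j^{1/d}\le2U_j/d$ for $j\ge1$, and $n/d\le N^{1/d}$. By Jensen's inequality, the enlargement adds
\begin{equation}
\sum_{j\ge1}\frac{nV_j}{U_j}\,p_0(j)\le2N^{1/d}\sum_jV_j^{1-1/d}p_0(j)\le2N
\end{equation}
to $\sum_jV_jp_0(j)=N$. Since $3N/(N^2-1)\le4/N$, Eq.~(\ref{res1}) is proved.

We turn to the arbitrary perturbation of case (ii). Here $\tau_f=T$, $g=\eta=0$, and $G(j)=\sum_{\ell\le j}w_\ell(T)$, which equals $1$ for $j\ge n$. For $d=1$ we have $V_j=U_j+1=(j+1)^2$, $c_j=(j+1)/2$, and $\epsilon_j=\theta_j$ for $j\le n$. The difficulty is that $\partial_\tau F$ no longer has a sign. For a finite initial measure $p\ge0$ on $j\ge1$, let $\Delta[p]$ be the quantum minus the classical integral of $G(Y_T)$. (The site $0$ does not move during the preparation and drops out.) With $y_j=c_jp(j)$ we will show that
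\begin{align}
\Delta[p]&\le\frac{1}{N^2-1}\sum_jV_j\,p(j)&&\text{if $y_j$ is nonincreasing},\label{coneA}\\
\Delta[p]&\ge0&&\text{if $(V_j^2-1)\,y_j$ is nondecreasing}.\label{coneB}
\end{align}
The first statement follows from Eqs.~(\ref{duhamel}) and (\ref{key}), because $J_j/\theta_j\propto(1-\epsilon_j)y_j$, and because a site $j>n$ contributes at most $p(j)\le V_jp(j)/(N^2-1)$.

For the second statement we let $p$ evolve {\it classically}. The classical walk is reversible on $j\ge1$ with respect to the weights $1/c_jU_j$. Therefore $J_j(\tau)=c_jU_jp_\tau(j)$ is the expectation of $J_{Y_\tau}(0)$ for a walk that starts at $j$, where $J$ vanishes at the site $0$. Put $\rho_j=1/(V_j+1)$ and $\phi_\tau(j)=J_j(\tau)/\rho_j$. Multiplying the rates for $j\to j\pm1$ by $\rho_{j\pm1}/\rho_j$ defines a walk $\tilde Y$ with a stronger downward bias, which again makes finitely many jumps. Comparing the probabilities of each path gives
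\begin{equation}
\phi_\tau(j)=\Bigl\langle\phi_0(\tilde Y_\tau)\exp\int_0^\tau\Omega(\tilde Y_s)\,ds\Bigr\rangle_{\tilde Y_0=j},\qquad
\Omega(j)=\frac{U_j\,{\cal A}\rho(j)}{\rho_j}=\frac{2V_j(V_j-1)}{V_j^2+4}.
\end{equation}
Both $\Omega$ and $\phi_0(j)=(V_j^2-1)y_j$ are nonnegative and nondecreasing. By the first coupling argument so is $\phi_\tau$, and so is $\chi_j=\epsilon_jJ_j(\tau)\propto\phi_\tau(j)(V_j-1)/(V_j+1)$ for $0\le j\le n$. Now let $F^{\rm q}_\tau(j)$ be the expectation of $G(Y_T)$, given $Y_\tau=j$, for the {\it quantum} walk. It is nondecreasing in $j$ and equals $1$ for $j\ge n$. Differentiating $\sum_jp_\tau F^{\rm q}_\tau$ and summing by parts, we obtain
\begin{equation}
\Delta[p]=\int_0^Td\tau\sum_{j=1}^n(\chi_j-\chi_{j-1})\,\frac{F^{\rm q}_\tau(j)-F^{\rm q}_\tau(j-1)}{m_j}\ge0 .
\end{equation}

It remains to write the measure $p_0$ of the wavepacket as a difference of two measures that satisfy both conditions. It has $y_j=V_j\beta_j$, where $\beta_j=b_j/(N+1+j)$ obeys $\beta_j-\beta_{j+1}=\beta_jm_{j+1}/(N+2+j)$. Put $\xi_j=V_j/N$, and define $p^*$ by $y_j^*=C_0(1+\xi_j)^{-2}$. Writing $\nabla f_j=(f_{j+1}-f_j)/m_{j+1}$ for the difference quotient with respect to $V$, we have
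\begin{align}
\nabla y_j&\le\frac{b_{j+1}}{N},&\nabla y_j^*&\le-\frac{2C_0}{N(1+\xi_{j+1})^3},\nonumber\\
\nabla[(V^2-1)y]_j&\ge-N\xi_j^3b_j,&\nabla[(V^2-1)y^*]_j&\ge\frac{2C_0N\xi_j}{(1+\xi_{j+1})^3}.
\end{align}
For $j\ge1$ one has $\xi_{j+1}\le3\xi_j$ and $b_j=\prod_{i=1}^j\frac{N-i}{N+i}\le e^{-j(j+1)/N}\le e^{-\xi_j/2}$. With $2C_0=\max_{\xi\ge0}(1+3\xi)^5e^{-\xi/2}$, both $p^*$ and $p_0+p^*$ therefore satisfy the conditions in Eqs.~(\ref{coneA}) and (\ref{coneB}). Moreover
\begin{equation}
\sum_jV_jp^*(j)=\sum_{j\ge1}\frac{2C_0(j+1)}{(1+\xi_j)^2}\le2C_0N\sum_{j\ge1}\frac{\xi_j-\xi_{j-1}}{(1+\xi_j)^2}\le2C_0N .
\end{equation}
Thus $\Delta[p_0]=\Delta[p_0+p^*]-\Delta[p^*]$ is a difference of two numbers between $0$ and $(1+2C_0)N/(N^2-1)$. This proves Eq.~(\ref{res2}), with a constant that we have not tried to optimize.

We next derive the decay law (iii). By Eq.~(\ref{res1}) this is now a classical problem. In what follows $C$ denotes constants that depend on $d$ and $g$, and $\gamma(a)=a(d-a)$ in our units. We first show that
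\begin{equation}\label{Phi}
e^{-g\sqrt{(d+3)t}}\;\le\;\frac{\Phi(u,t)}{\min_{0\le a\le\alpha}u^{-a}e^{-\gamma(a)t}}\;\le\;1 .
\end{equation}
The upper bound holds because $u^{-a}\ge1$ and, by Eq.~(\ref{L}), $(L-gu)u^{-a}\le-\gamma(a)u^{-a}$ for $0\le a\le\alpha$.

For the lower bound, let $a$ be the minimizer, $\mu=d-2a$, and $x=-\ln u$. The process $x_\tau$ has drift $(d+1)u-d$ and variance $2(1-u)$ per unit time. We add the drift $2a(1-u)$ by Girsanov's formula, so that the total drift is $(\mu+1)u-\mu$, and denote the new average by $\langle\cdot\rangle'$. Jensen's inequality gives
\begin{equation}\label{jensen}
-\ln\Phi\le a^2t+(g-a^2)\int_0^t\langle u_\tau\rangle'\,d\tau=a^2t+\frac{g-a^2}{\mu+1}\bigl(\langle x_t\rangle'-x_0+\mu t\bigr),
\end{equation}
where $0\le g-a^2\le g$. Write $s_+=\max(s,0)$. The process $x_\tau-(x_0-\mu\tau)_+$ does not exceed $x_\tau$ and has drift at most $(d+1)e^{-x_\tau}$. The mean square of its positive part thus grows at a rate at most $2(d+1)/e+2\le d+3$, so that
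\begin{equation}\label{xbound}
\langle x_t\rangle'\le(x_0-\mu t)_++\sqrt{(d+3)t}.
\end{equation}
The minimizer satisfies $a=0$ and $\mu t\le x_0$, or $\mu t=x_0$, or else $a=\alpha<d/2$ and $\mu t>x_0$. In the last case $g-a^2=a(\mu+1)$. In each case Eqs.~(\ref{jensen}) and (\ref{xbound}) give $-\ln\Phi\le a^2t+a(\mu t-x_0)+g\sqrt{(d+3)t}$. Since $a^2+a\mu=\gamma(a)$, this proves Eq.~(\ref{Phi}).

To average over $u_T$, we distinguish whether or not the pair reaches the distance $u_*=1/[2(d+1)^2]$ during the preparation. If it does, the conditional mean of $u_T^{-\alpha}$ is bounded, because $Lu^{-\alpha}\le C-\frac12\gamma(\alpha)u^{-\alpha}$. If it does not, we use $f=u^{-a}-(d+1)^2u^{1-a}$. For $u\le u_*$ and $0\le a\le d/2$ this function lies between $\frac12u^{-a}$ and $u^{-a}$, and
\begin{equation}
[L+\gamma(a)]f=u^{1-a}\bigl\{a(d+1-a)-(d+1)^2[d+1-2a-(1-a)(d+2-a)u]\bigr\}\le0 .
\end{equation}
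These pairs therefore contribute at most $2e^{-\gamma(a)T}\,\overline{u_0^{-a}}\le Cn^ae^{-\gamma(a)T}$ to the mean of $u_T^{-a}$. With Eqs.~(\ref{pair}) and (\ref{Phi}) we conclude that
\begin{equation}\label{clupper}
\Mb_T^{\rm cl}(t)\le C\Bigl[e^{-\gamma(\alpha)t}+\min_{0\le a\le\alpha}n^ae^{-\gamma(a)(t+T)}\Bigr].
\end{equation}

Suppose first that $t$ and $T$ are at most $\tau_n=(\alpha+d)\ln n/\gamma(\alpha)$. We insert Eq.~(\ref{clupper}) in Eq.~(\ref{res1}) with $\eta=1/(2+t+T)$. The rescaling of time costs a bounded factor, and $\eta^{1-d}$ is at most a power of $\ln n$. This is the upper bound in Eq.~(\ref{res3}). Conversely, each of the three terms in Eq.~(\ref{res3}) is a lower bound on $\Mb_T(t)$, up to a factor $e^{-C\sqrt{\ln n}}$. For the first term this follows from Eqs.~(\ref{res1}), (\ref{pair}), and (\ref{Phi}), for every $T$. For the other two it follows from Eqs.~(\ref{mono}) and (\ref{Phi}), since $u_0\le1/n$ with a probability bounded away from zero. Finally, the second term is $O(1/N)$ if $T\ge\tau_n$, and the first two terms are $O(1/N)$ if $t\ge\tau_n$. The remaining lower bounds then suffice, and the upper bound extends by monotonicity. This completes the proof of Eq.~(\ref{res3}).

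The law (\ref{res3}) differs from Eq.~(\ref{biexp}) in three respects. We describe them in terms of the time $t_*=\ln n/2\lambda$ at which the wavepacket reaches the size of the system. For $d=1$ this is half of $t_E$.

First, the golden rule regime depends on $T$. For $\Gamma\ll\lambda$ one has $\gamma(\alpha)\simeq\Gamma$, and Eq.~(\ref{res3}) describes a decay $e^{-\Gamma t}$ that starts after a delay $(t_*-T)_+$. The preparation removes this delay. The resulting factor $e^{\Gamma t_*}$ is a power of $n$, although it is close to one for the weak perturbations used to test this regime in Ref.~\cite{JAB}.

Second, the rate $\gamma(\alpha)$ of the $T$-independent term stops growing at $\Gamma=\lambda d(d+2)/(2d+2)$, where it equals $d\lambda/2$. For $\Gamma\gg\lambda$ and $T\to t_E$, Ref.~\cite{JAB} predicts a collapse to $1/N$ within a time $1/\lambda$. Here the decay takes a time of order $\ln N/\lambda$, however long the preparation. Perturbation-independent decay for extended states has been found semiclassically and numerically in Ref.~\cite{GarciaMata}.

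Third, above that threshold the second term equals $\exp[-\frac12d\lambda\,(t+T-t_*)_+^2/(t+T)]$. It depends on $t+T$, as found in Ref.~\cite{JAB}, but it is not a simple exponential. That fluctuations of the stretching rate modify the Lyapunov decay of the mean echo is known for $T=0$ \cite{STB}.

The time $t_*$ is also the relevant scale for an arbitrary perturbation. In case (ii), Eq.~(\ref{walk}) bounds $\Mb^{\rm L}_T-w_0$ by the classical $q_1$, which does not increase with $T$. Moreover $q_1=\overline{P_1(u_T)}=\overline{1-2u_T}=-d\,\overline{x_T}/dT$. Hence $(T-t_*)q_1\le\overline{x_{t_*}}$. Equation~(\ref{xbound}) holds for every $0\le a\le d/2$. Taking $a=0$, and using $t_*=\ln n$ and $\overline{(x_0-\ln n)_+}\le2$, we find for $T>t_*$
\begin{equation}
0\le\Mb_T(t)-\overline{|{\rm Tr}\,E/N|^2}\le\frac{1+\sqrt{\ln n}}{\lambda(T-t_*)}+\frac CN ,
\end{equation}
with the constant of Eq.~(\ref{res2}). For any $H_0$ and $H$, every effect of the preparation that is of order one is thus complete at half the Ehrenfest time, up to corrections of order $\sqrt{\ln n}/\lambda$.

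In summary, for states prepared by the Hamiltonian (\ref{model}) the mean Loschmidt Echo is given by a random walk whose paths are the same in quantum and in classical mechanics. Interference only reduces the speed of the walk. For a spin this limits the effect of the sub-Planck scale structures to the order $1/N$, for every preparation time and every perturbation. For a random field it shows that interference never accelerates the decay, and it leads to the law (\ref{res3}). Whether similar bounds hold for a typical deterministic preparation remains open.

\begin{thebibliography}{99}
\bibitem{note1} Any deterministic one-body term, such as the precession of the kicked top, may be added to $H_p$. It is removed by passing to a rotating frame, which changes neither the law of the noise nor the weights $w_\ell$.
\bibitem{note2} Let $Q=zz^\dagger$ and $Q'=z'z'^\dagger$. Antisymmetry of the Poisson bracket gives $\dot u=\partial_s[h(e^{-isQ'}z)+h(e^{-isQ}z')]_{s=0}$. By Eq.~(\ref{noise}), each of the two terms is a white noise of variance $u(1-u)$, and their covariance is $-u(1-u)^2$. The variance of $u$ per unit time is thus $2u^2(1-u)$. Hamiltonian flows preserve volume, so the generator is symmetric with respect to $u^{d-1}du$. This fixes Eq.~(\ref{L}).
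\end{thebibliography}

\end{document}
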